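\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Hyp}{\mathcal{H}}
\newcommand{\RC}{{\R_\C}}
\newcommand{\RD}{{\R_\D}}
\newcommand{\modelsind}{\models_{\mathit{Ind}}}
\newcommand{\cons}[1]{\,\llbracket #1 \rrbracket}
\newcommand{\st}[1]{\lfloor #1 \rfloor}
\newcommand{\ms}[1]{\lVert #1 \rVert}
\newcommand{\sol}{\mathit{sol}}
\newcommand{\var}{\mathit{var}}
\newcommand{\ins}{\mathit{ins}}
\newcommand{\decorate}{\mathit{decorate}}
\newcommand{\Nat}{\mathsf{Nat}}
\newcommand{\para}[1]{\smallskip\noindent\textbf{#1}}
\newcommand{\irule}[1]{\smallskip\noindent\textsf{#1}:}

\begin{document}

\title{A Short Soundness Proof for Automated Induction
with Constrained Tree Grammars}
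\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Soundness Proof for Automated Induction}
\institute{}
\maketitle

\begin{abstract}
We give a short proof of soundness and refutational completeness for the
implicit induction procedure of Bouhoula and Jacquemard, which handles
conditional and constrained rewrite rules over non-free constructors. Their
theorem is false as printed: the unreduced case of a split can be subsumed by
the very conjecture it came from. We prove it for all derivations, finite or
infinite, that do not postpone a goal forever by subsumption or a similar
step. A comparison of two integers enforces this condition, and the hypotheses
on the specification are unchanged.

The proof minimizes once, treats all the simplification rules in one lemma,
and uses only the easy half of the correctness of the normal form grammar.
\end{abstract}

\section{Introduction}

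An implicit induction prover establishes a property of a rewrite
specification $\R$ by instantiating conjectures and reducing the instances.
Smaller instances of the conjectures serve as induction hypotheses. When the
constructors satisfy equations, as they do for sets or sorted lists, the
instantiation has to follow the shape of the constructor normal forms.

Bouhoula and Jacquemard~\cite{BJ,BJijcar} use a constrained tree grammar for
this purpose. Their main theorem \cite[Theorem~1 and Corollary~1]{BJ} assumes
that $\R$ is sufficiently complete and that its constructor rules terminate.
It asserts that a successful derivation, finite or infinite, proves its initial
conjectures, so that every fair derivation from a false conjecture ends in a
disproof. A variant \cite[Theorem~2 and Corollary~2]{BJ} drops both assumptions
for conjectures whose variables are constrained by the grammar.

\medskip
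In this paper, we give a short proof of these results, with a correction.
\emph{The printed statements are false}, even for the sorted lists
of~\cite{BJ}. Take the false conjecture
$\ins(0,\ins(s(0),\emptyset))=\emptyset$ and the axiom
\[ \ins(x_1,\ins(x_2,y))\to \ins(x_2,y)\cons{x_1\approx x_2}. \]
A narrowing step splits the conjecture on the constraint $0\approx s(0)$ and
records it as an induction hypothesis. The positive case is unsatisfiable. The
negative case is subsumed by the new hypothesis, and the derivation succeeds.

We therefore add one condition on derivations, \emph{non-circularity}
(Definition~\ref{def:circ}). It concerns only the steps that use a conjecture
at an instance exactly as large as the goal, and it holds automatically when
these steps are subject to a test on dates (Section~\ref{sec:dates}). In three
other places, where the figures of~\cite{BJ} are looser than its text and
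proof, we follow the text and proof (Remark~\ref{rem:reading}). Otherwise the
theorem keeps its full generality. All the rules are covered, derivations may
be infinite, and $\R$ need be neither confluent nor terminating.

The proof is simpler than that of~\cite{BJ} in three respects.
\begin{enumerate}
\item It takes one minimum, in the usual multiset ordering on ground clauses.
The original uses a two-component ordering, restricts to irreducible
substitutions, and minimizes a second time with respect to subsumption.
\item One lemma treats all the rules, including those for which \cite{BJ}
gives no details. Constructors and defined symbols are handled together, and
so are hypotheses and pending conjectures.
\item It never uses that the grammar generates \emph{only} normal forms, nor
which non-terminal generates a given term. The correctness proof of the grammar
\cite[Lemma~1]{BJ} gives way to an induction of a few lines.
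\end{enumerate}
No result of~\cite{BJ} is used. The only outside fact that we need is that
multiset extension preserves well-foundedness~\cite{DM}.

\para{Related work.}
The only earlier argument for this theorem that we know of is the one
in~\cite{BJ}, sketched in~\cite{BJijcar}. We keep its plan: reduce to
constructor normal forms and consider a minimal counterexample. Minimal
counterexamples are classical in proof by consistency~\cite{Bachmair} and in
test set induction~\cite{BR}. The normal form grammar of~\cite{BJ} generalizes
a construction of Comon and Jacquemard~\cite{CJ}.

Deriving soundness from one local property of the rules is the method of Wirth
and Becker~\cite{WB} and of Stratulat~\cite{Str01}. For rewriting induction,
abstract or modular proofs are given by Aoto~\cite{Aoto} and, with constraints,
by Hagens and Kop~\cite{HK}. Our Lemma~\ref{lem:step} follows this tradition.
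Applying such a framework here would still require a verification of each rule,
and Section~\ref{sec:examples} shows that this must fail for the printed rules.

Conditions on the cycles or infinite paths of a proof are familiar from cyclic
reasoning~\cite{BS,Str12}. Our dates play the part of the tiebreaker orderings
that justify subsumption in saturation provers~\cite{WTRB}. What we contribute
is the counterexamples, the condition suited to this calculus, and the
resulting proof.

\section{Preliminaries}

The setting is that of~\cite{BJ}.

\para{Terms and constraints.}
A finite many-sorted signature is divided into constructors $\C$ and defined
symbols $\D$. The set of ground constructor terms is $\T(\C)$. Every sort is
assumed to contain such a term; under sufficient completeness this just says
that it contains a ground term. A \emph{valuation} $\theta$ maps every variable
to a term of $\T(\C)$ of its sort. To \emph{adjust} $\theta$ is to change it on
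fresh variables only. Substitutions are written in postfix notation.

A \emph{constraint} is a Boolean combination of atoms over constructor terms,
whose predicates have a fixed interpretation on $\T(\C)$. An example is
syntactic equality~$\approx$. The notation $c\sigma$ presupposes that $\sigma$
maps the variables of $c$ to constructor terms. The valuations that make $c$
true are its \emph{solutions} and form the set $\sol(c)$. We say that $c$
\emph{entails} $e$ if $\sol(c)\subseteq\sol(e)$.

\para{Constrained clauses.}
A clause is a finite multiset of literals $s=t$ and $s\neq t$, read as a
disjunction. For a conjunction of equations $\Gamma$, the clause
$\Gamma\Rightarrow C$ consists of $C$ and the negations of these equations. An
\emph{instance} of a constrained clause $C\cons{c}$ is a ground clause
$C\gamma$ such that $c\gamma$ is ground and true. If
$\var(C)\subseteq\var(c)$, the instances are the $C\theta$ with
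$\theta\in\sol(c)$. We say that $K\cons{e}$ \emph{subsumes} $C\cons{c}$ via
$\sigma$ if $K\sigma$ is a submultiset of $C$ and $c$ entails $e\sigma$.

\para{Orderings.}
We fix a simplification ordering $>$ on terms. It is well-founded, is stable
under contexts and substitutions, and contains the strict subterm relation. As
usual, $s>t$ implies $\var(t)\subseteq\var(s)$. We write $s>\Gamma$ if $s$
exceeds both sides of every equation of $\Gamma$.

\para{Constrained rewriting.}
The specification $\R$ is a finite set of rules
$\Gamma\Rightarrow l\to r\cons{e}$, also viewed as constrained clauses. It
consists of unconditional rules $\RC$ between constructor terms and of the
remaining rules $\RD$. A \emph{model} of $\R$ is an algebra that satisfies all
instances of the rules. Such a rule rewrites $s[l\sigma]$ to $s[r\sigma]$
\emph{under} $c$ if $c$ entails $e\sigma$ and $\Gamma\sigma$ is
\emph{joinable} under $c$, that is, the two sides of each of its equations have
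a common reduct under $c$. By induction on this definition, in every model
of~$\R$,
\begin{equation}\label{eq:rew}
s\theta=t\theta \quad\text{whenever $s\to_\R^* t$ under $c$ and
$\theta\in\sol(c)$.}
\end{equation}
A \emph{normal form} is a term of $\T(\C)$ that $\RC$ cannot rewrite. The
system $\R$ is \emph{sufficiently complete} if every $f(t_1,\dots,t_n)$ with
$f\in\D$ and $t_1,\dots,t_n\in\T(\C)$ rewrites to a term of $\T(\C)$.

\para{Inductive theorems.}
We write $\R\modelsind C\cons{c}$ if every instance of $C\cons{c}$ holds in
every model of $\R$. Our proof works in one model at a time. It therefore also
applies if validity is understood in the initial model throughout.

\section{Two Successful Derivations of False Conjectures}\label{sec:examples}

Both derivations use the rules of~\cite{BJ}, which are recalled in
Section~\ref{sec:inference}. There is one sort, with constructors $0$ and $s$.
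The constraint $x:\Nat$ says that $x$ is generated by the non-terminal of this
sort.

\subsection{Subsumption by an Unreduced Hypothesis}\label{sec:ex1}

Let $\D=\emptyset$ and $\R=\{s(x)\to x\cons{x\not\approx 0}\}$. This system is
terminating and sufficiently complete. Its initial model has the two elements
$0$ and $s(0)$, so the conjecture
\[ A:\quad s(x)=x\cons{x:\Nat} \]
is false. Apply \textsf{Narrowing} to $A$. The depth bound of~\cite{BJ} selects
the clauses $A$ and $s(0)=0$. \textsf{Partial Splitting} turns them into
\begin{align*}
x&=x\cons{x:\Nat\wedge x\not\approx0}, &
s(x)&=x\cons{x:\Nat\wedge\neg(x\not\approx0)},\\
0&=0\cons{0\not\approx0}, &
s(0)&=0\cons{\neg(0\not\approx0)},
\end{align*}
and $A$ becomes a hypothesis. The clauses on the left are removed by
\textsf{Validity} and \textsf{Deletion}. Those on the right are subsumed by
$A$, even strictly. Nothing remains, which contradicts Theorems~1 and~2
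of~\cite{BJ}.

The proof in~\cite{BJ} treats \textsf{Narrowing} by analogy with the rules that
make a counterexample smaller, and its case for \textsf{Subsumption} relies on
this. But the negative case of a split leaves the ground clause unchanged.

\subsection{Endless Subsumption by Newer Conjectures}\label{sec:ex2}

Infinite derivations can go wrong even with free constructors. Let $\preceq$ be
the usual order on numerals and let $\R$ consist of
\begin{gather*}
f(s(z),x,y)\to f(z,x,s(y)),\\
f(0,x,y)\to s(x)\cons{x\preceq y},\qquad f(0,x,y)\to 0\cons{x\succ y}.
\end{gather*}
It is sufficiently complete, and it is oriented by the lexicographic path
ordering with $f>s>0$. Consider the false clauses
\[ G_n:\ f(z,x,s^n(0))=0\cons{z:\Nat\wedge x:\Nat},\qquad
   A_n:\ s(x)=0\cons{x:\Nat\wedge x\preceq s^n(0)}. \]
\textsf{Inductive Narrowing} on the induction variable $z$ replaces $G_n$ by
$G_{n+1}$, $A_n$ and a constrained clause $0=0$. Delete the last one and, if
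$n>0$, remove $A_{n-1}$, which $A_n$ subsumes. Starting from $G_0$, this gives
a derivation in which no clause persists, that is, a successful one. The proof
in~\cite{BJ} chooses a clause that is minimal for subsumption, and there is
none among the $A_n$.

\section{Constrained Tree Grammars}

\begin{definition}
A \emph{constrained grammar} has finitely many non-terminals $\st{u}$, where
$u$ is a linear constructor term taken up to renaming, and finitely many
productions
\[ \st{v}:=f(\st{u_1},\dots,\st{u_n})\cons{e}. \]
Here $f\in\C$, the terms $v,u_1,\dots,u_n$ have disjoint variables, and
$f(u_1,\dots,u_n)=v\tau$ for a substitution $\tau$ with domain $\var(v)$.
\end{definition}

\subsection{Languages of Terms}

The languages $L(\st{u})$ are the least sets such that, for every production,
$f(u_1,\dots,u_n)\theta\in L(\st{v})$ whenever $\theta\in\sol(e)$ and
$u_i\theta\in L(\st{u_i})$ for all $i$. Thus every term of $L(\st{u})$ has the
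form $u\theta$. A valuation $\theta$ solves the \emph{membership constraint}
$t:\st{u}$ if $t\theta=u\theta\in L(\st{u})$. As in the examples of~\cite{BJ},
the variables of $u$ name subterms of $t$. Substitutions act on $t$ and $u$ but
do not change the language.

Let $A=C\cons{y:\st{v}\wedge d}$ with $y\in\var(C)\setminus\var(v)$. Each
production for $\st{v}$, with fresh variables on its right, gives a
\emph{child} of $A$:
\[ C\rho\cons{d\rho\wedge e\wedge y_1:\st{u_1}\wedge\dots\wedge y_n:\st{u_n}},
\qquad \rho=\tau\cup\{y\mapsto f(y_1,\dots,y_n)\}, \]
where the $y_i$ are fresh. The \emph{expansions} of a constrained clause are
the clause itself, its children, their children, and so on. A \emph{frontier}
of $A$ is a set obtained from $\{A\}$ by replacing, zero or more times, a member
by all its children for one membership constraint.

\begin{lemma}\label{lem:cover}
If $\theta\in\sol(c)$, then every frontier of $C\cons{c}$ has a member
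$C'\cons{c'}$ such that $C'\theta'=C\theta$ for some $\theta'\in\sol(c')$.
\end{lemma}
\begin{proof}
It suffices to treat one replacement. Since $y\theta=v\theta\in L(\st{v})$, we
can choose a production and adjust $\theta$ so that
$y\theta=f(u_1,\dots,u_n)\theta$, $\theta\in\sol(e)$ and
$y_i\theta=u_i\theta\in L(\st{u_i})$. Then $v\tau\theta=v\theta$ and
$f(y_1,\dots,y_n)\theta=y\theta$, so $\rho\theta=\theta$. Hence $\theta$ solves
the constraint of this child, and $C\rho\theta=C\theta$. \qed
\end{proof}

\subsection{Languages of Normal Forms}

From now on the grammar is the grammar $\G_{\mathrm{NF}}(\RC)$ of~\cite{BJ}.
Its non-terminals are one variable of each sort and some patterns built from
the left-hand sides of $\RC$. For every $f\in\C$ and all non-terminals
$\st{u_1},\dots,\st{u_n}$ of the argument sorts of $f$, it has a production
\[ \st{v}:=f(\st{u_1},\dots,\st{u_n})\cons{\neg b},\qquad
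b=\bigvee\{e\sigma\mid l\to r\cons{e}\in\RC,\ l\sigma=f(u_1,\dots,u_n)\}. \]
The choice of the patterns and of $v$ does not matter here. We omit the
non-terminal for reducible terms, which has a sort of its own and cannot be
reached from the others.

\begin{lemma}\label{lem:nf}
Every normal form lies in $L(\st{u})$ for some non-terminal of its sort.
\end{lemma}
\begin{proof}
Let $t=f(t_1,\dots,t_n)$ be a normal form. By induction each $t_i$ lies in some
$L(\st{u_i})$, so $t=f(u_1,\dots,u_n)\theta$ for a valuation $\theta$. If
$\theta$ solved a disjunct $e\sigma$ of $b$, then $t=l\sigma\theta$ would be
reducible. So the production above generates $t$. \qed
\end{proof}

\section{Inference System}\label{sec:inference}

We recall the rules of~\cite[Figures~2--4]{BJ}. Some are merged and some side
conditions are relaxed, which only strengthens the theorems. As in~\cite{BJ}, a
rule may be applied only if its semantic side condition is true; how this is
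checked plays no role.

\subsection{Induction Ordering}

The \emph{measure} $\ms{C}$ of a clause is the multiset of the multisets
$\{s,t\}$, one for each literal $s=t$ or $s\neq t$. Measures are compared by
the twofold multiset extension of $>$, also written $>$. This ordering is
well-founded~\cite{DM} and stable under substitutions.

The ordering $\gg$ of~\cite{BJ} compares measures first, and then a number
determined by the constraint and the subterms of the clause. So
$C\cons{c}\gg C'\cons{c'}$ implies $\ms{C}\geq\ms{C'}$, strictly if $c=c'$. We
require only these consequences.

\subsection{Simplification Rules}

Each rule replaces a constrained clause by a finite set of them. In the first
four rules, every rewrite rule $\Gamma\Rightarrow l\to r\cons{e}$ applied via a
substitution $\sigma$ must satisfy
\begin{equation}\label{eq:dec}
l\sigma>r\sigma \quad\text{and}\quad l\sigma>\Gamma\sigma.
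\end{equation}

\irule{Inductive Rewriting}
$C[l\sigma]\cons{c}\longrightarrow\{C[r\sigma]\cons{c}\}$,
if $c$ entails $e\sigma$ and $\Gamma\sigma$ is joinable under $c$. The rule
$K\cons{e}$, where $K$ is $\Gamma\Rightarrow l\to r$, either belongs to $\RD$
or is an available conjecture with $\ms{K\sigma}\leq\ms{C[l\sigma]}$.

\irule{Inductive Contextual Rewriting}
$\Upsilon\Rightarrow C[l\sigma]\cons{c}\longrightarrow
\{\Upsilon\Rightarrow C[r\sigma]\cons{c}\}$,
if the rule belongs to $\RD$ and, in every model of $\R$, each solution of $c$
that satisfies $\Upsilon$ also satisfies $\Gamma\sigma$ and $e\sigma$.

\irule{Rewrite Splitting}
$C[t]\cons{c}\longrightarrow
\{\Gamma_i\sigma_i\Rightarrow C[r_i\sigma_i]\cons{c\wedge e_i\sigma_i}\}_i$,
for the rules $\Gamma_i\Rightarrow l_i\to r_i\cons{e_i}$ of $\RD$ with
$l_i\sigma_i=t$, if in every model of $\R$ each solution of $c$ can be adjusted
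to satisfy $\Gamma_i\sigma_i$ and $e_i\sigma_i$ for some $i$.

\irule{Partial Splitting}
$C[l\sigma]\cons{c}\longrightarrow
\{C[r\sigma]\cons{c\wedge e\sigma},\ C[l\sigma]\cons{c\wedge\neg e\sigma}\}$,
if $l\to r\cons{e}\in\RC$ and $c$ contains neither $e\sigma$ nor $\neg e\sigma$
as a subformula. Here $\sigma$ is the matcher of $l$, and the test disregards
the names of any variables of $e$ outside $l$. We call the second clause the
\emph{residual}.

\irule{Rewriting}
$C\cons{c}\longrightarrow\{C'\cons{c}\}$,
if $C\to_\RC^+C'$ under $c$ and $\ms{C}>\ms{C'}$.

\irule{Deletion}
$C\cons{c}\longrightarrow\emptyset$, if $\R\modelsind C\cons{c}$.
This includes the rules \textsf{Inductive Deletion}, \textsf{Deletion} and
\textsf{Validity} of~\cite{BJ}.

\subsection{Induction Inference Rules}

A state $(\E,\Hyp)$ consists of pending conjectures and hypotheses. An
inference acts on a state $(\E\uplus\{A\},\Hyp)$ and \emph{removes} $A$. The
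first two rules below include their \textsf{Inductive} namesakes in~\cite{BJ}.

\irule{Simplification}
go to $(\E\cup\E',\Hyp)$, if $A\longrightarrow\E'$ with $\E\cup\Hyp$ available.

\irule{Narrowing}
go to $(\E\cup\E'_1\cup\dots\cup\E'_n,\Hyp\cup\{A\})$, if $A_1,\dots,A_n$ are
expansions of $A$ that include a frontier, and $A_i\longrightarrow\E'_i$ for
all $i$, with $\E\cup\Hyp\cup\{A\}$ available.

\irule{Subsumption}
go to $(\E,\Hyp)$, if a member of $\R\cup\E\cup\Hyp$ subsumes $A$.

\irule{Disproof}
stop in $(\bot,\Hyp)$. In~\cite{BJ} this is done when no other rule applies to
$A$, a restriction that we do not need.

\begin{remark}\label{rem:reading}
In three places we follow the text and the proof of~\cite{BJ}, because the
figures, read literally, are unsound for trivial reasons. The counterexamples
of Section~\ref{sec:examples} do not depend on these choices.
\begin{enumerate}
\item \textsf{Inductive Rewriting} compares the goal with $K\sigma$ rather than
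$K$. Otherwise a conjecture $g(x)=0$ would count as smaller than its own case
$g(s(x))=0$ and could close it.
\item \textsf{Inductive Contextual Rewriting} has to prove $e\sigma$ rather
than assume it. Otherwise a rule could be applied where its constraint is
false.
\item The clauses of a narrowing step include a frontier. The figure takes all
expansions up to a depth bound, and only proper ones for \textsf{Inductive
Narrowing}. This includes a frontier if some left-hand side has depth at least
$2$ and $A$ has a variable to expand. But without our requirement,
\textsf{Inductive Narrowing} could discard any ground clause.
\end{enumerate}
\end{remark}

Let $\var(C)=\{x_1,\dots,x_k\}$. A constrained clause
$C\cons{d\wedge x_1:\st{u_1}\wedge\dots\wedge x_k:\st{u_k}}$, where each
$\st{u_i}$ is a non-terminal of the sort of $x_i$, is called \emph{decorated}.
The set $\decorate(C)$ contains one such clause for each choice of the
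non-terminals, with $d$ empty and with fresh variables in each $u_i$.

A \emph{derivation} is a finite or infinite sequence of inferences
$(\E_0,\emptyset)\vdash(\E_1,\Hyp_1)\vdash\cdots$. It is \emph{successful} if
it does not use \textsf{Disproof} and
$\bigcup_i\bigcap_{j\geq i}\E_j=\emptyset$. It is \emph{fair} if it is
successful or ends with \textsf{Disproof}. Its \emph{conjectures} are the
members of the $\E_i$. A conjecture keeps its identity when it becomes a
hypothesis, whereas a clause produced again after its removal counts as a new
conjecture.

If $\E_0$ is decorated, every conjecture $C\cons{c}$ satisfies
$\var(C)\subseteq\var(c)$. Indeed, passing to a child preserves this inclusion,
and a simplification neither adds variables to a clause nor removes any from a
constraint. So all instances of conjectures are given by valuations.

When \textsf{Subsumption} or \textsf{Inductive Rewriting} is applied to
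$C\cons{c}$ using a conjecture $K\cons{e}$ via $\sigma$, we have
$\ms{K\sigma}\leq\ms{C}$. We call this use a \emph{tie} if
$\ms{K\sigma}=\ms{C}$.

\begin{definition}\label{def:circ}
A conjecture $A$ \emph{defers} to $B$, written $A\rightsquigarrow B$, if the
inference that removes $A$ produces $B$ as a residual or uses $B$ in a tie. A
derivation is \emph{circular} if it has a chain
$A_0\rightsquigarrow A_1\rightsquigarrow\cdots$ in which infinitely many links
are ties.
\end{definition}

In Section~\ref{sec:ex1}, $A$ defers to its residuals and they defer back to
$A$. In Section~\ref{sec:ex2}, each $A_n$ defers to $A_{n+1}$ by a tie.

\subsection{Soundness and Completeness}

Fix a model $\M$ of $\R$. For ground clauses, ``true'' and ``false'' refer
to~$\M$.

\begin{lemma}\label{lem:step}
Suppose that a simplification rule or \textsf{Subsumption} is applied to
$C\cons{c}$, and that $C\theta$ is false for some $\theta\in\sol(c)$. Then
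\begin{enumerate}
\item[(i)] a clause produced, or a conjecture used, has a false instance of
measure less than $\ms{C\theta}$, or
\item[(ii)] a residual produced, or a conjecture used in a tie, has a false
instance of measure $\ms{C\theta}$.
\end{enumerate}
\end{lemma}
\begin{proof}
If a conjecture $K\cons{e}$ is used via $\sigma$, then $c$ entails $e\sigma$,
so $K\sigma\theta$ is an instance of it. If this instance is false, then
$\ms{K\sigma}\leq\ms{C}$ gives (i) or (ii). So assume that it is true, as all
instances of axioms are. Since $C\theta$ is false, the rule is then neither
\textsf{Subsumption} nor \textsf{Deletion}. If it is \textsf{Partial Splitting}
and $\theta\notin\sol(e\sigma)$, then $C\theta$ is an instance of the residual,
and (ii) holds.

In every other case, the step rewrites with rules whose conditions and
constraints hold under $\theta$:
\begin{itemize}
\item for \textsf{Rewriting} and \textsf{Inductive Rewriting}, by entailment
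and~\eqref{eq:rew};
\item for \textsf{Inductive Contextual Rewriting}, because the premise
$\Upsilon\theta$ of a false clause is true;
\item for the two splitting rules, by taking the branch that $\theta$
satisfies, after adjusting $\theta$ in \textsf{Rewrite Splitting}.
\end{itemize}
So $\theta$ solves the constraint of a produced clause $C'$, and $C'\theta$
arises from $C\theta$ by replacing terms by terms equal to them in $\M$, and
possibly adding true premises. Hence $C'\theta$ is false.

Finally, $\ms{C'}<\ms{C}$, which gives (i). For \textsf{Rewriting} this is the
side condition. In the other rules, a literal containing $l\sigma$ is replaced
by its rewritten form and possibly by the negated equations of $\Gamma\sigma$,
and each of these is smaller by~\eqref{eq:dec}. \qed
\end{proof}

\begin{theorem}[Soundness of successful derivations]\label{th:sound}
Let $\R$ be sufficiently complete, with $\RC$ terminating, and let $\D_0$ be a
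set of clauses without constraints. If some non-circular derivation from
$(\decorate(\D_0),\emptyset)$ is successful, then $\R\modelsind\D_0$.
\end{theorem}
\begin{proof}
\emph{Step 1: every instance of every conjecture is true.}
Otherwise, let $m$ be minimal among the measures of the false instances of
conjectures. Call a conjecture \emph{critical} if it has a false instance of
measure $m$.

Since the derivation is successful, a critical conjecture $A$ is removed by an
inference other than \textsf{Disproof}. This inference simplifies or subsumes a
clause with the same false instance: either $A$ or, by Lemma~\ref{lem:cover},
one of its expansions. Case (i) of Lemma~\ref{lem:step} contradicts the choice
of $m$. So case (ii) holds, and $A$ defers to a critical conjecture. Hence there
is an infinite chain $A_0\rightsquigarrow A_1\rightsquigarrow\cdots$ of
critical conjectures.

By non-circularity, from some point on each $A_{k+1}$ is the residual of an
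expansion of $A_k$. A proper expansion adds a function symbol to the clause,
and a residual keeps the clause. But the clause of a critical conjecture has at
most as many occurrences of function symbols as $m$. So from some later point
on, the clause is a fixed $C$ and $A_{k+1}$ is a residual of $A_k$ itself. Each
link now uses a rule of $\RC$ at a position of $C$, and adds a conjunct
$\neg e\sigma$ that forbids using this pair again. There are finitely many such
pairs, a contradiction.

\smallskip\noindent
\emph{Step 2: every ground instance $C\gamma$ of a clause $C\in\D_0$ is true.}
By sufficient completeness, applied innermost first, and by termination of
$\RC$, each $x\gamma$ with $x\in\var(C)$ rewrites to a normal form $x\theta$.
By Lemma~\ref{lem:nf}, $\theta$ can be adjusted to solve the constraint of a
member of $\decorate(C)$. So $C\theta$ is true by Step~1, and $C\gamma$ is true
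by~\eqref{eq:rew}. As $\M$ was arbitrary, $\R\modelsind\D_0$. \qed
\end{proof}

A fair derivation that is not successful ends with \textsf{Disproof}, whence:

\begin{corollary}[Refutational completeness]\label{cor:ref}
Let $\R$ and $\D_0$ be as in Theorem~\ref{th:sound}, and let
$\E_0=\decorate(\D_0)$. If $\R\not\modelsind\D_0$, in particular if
$\R\not\modelsind\E_0$, then every fair non-circular derivation from
$(\E_0,\emptyset)$ ends with \textsf{Disproof}.
\end{corollary}

For decorated conjectures, neither sufficient completeness nor termination is
needed.

\begin{theorem}[Soundness for decorated conjectures]\label{th:dec}
If the clauses of $\E_0$ are decorated and some non-circular derivation from
$(\E_0,\emptyset)$ is successful, then $\R\modelsind\E_0$.
\end{theorem}
\begin{proof}
This is Step~1 above, which uses only these hypotheses. \qed
\end{proof}

\begin{corollary}[Refutational completeness]\label{cor:dec}
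If the clauses of $\E_0$ are decorated and $\R\not\modelsind\E_0$, then every
fair non-circular derivation from $(\E_0,\emptyset)$ ends with
\textsf{Disproof}.
\end{corollary}

\subsection{Handling Circularity}\label{sec:dates}

A prover need not inspect chains. Give each conjecture a \emph{date}. The
members of $\E_0$ have date $0$. A residual inherits the date of the conjecture
being removed, and any other clause produced by the $i$-th inference has date
$i$. When two copies of a pending clause merge, the smaller date is kept. A
derivation is \emph{dated} if, in every tie, the conjecture used has a strictly
smaller date than the conjecture being removed.

\begin{proposition}
A derivation is non-circular in each of the following cases:
\begin{enumerate}
\item it is dated;
\item it is finite, and no tie uses a hypothesis that itself defers to a
conjecture. (A conjecture being narrowed counts as a hypothesis.)
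\end{enumerate}
\end{proposition}
\begin{proof}
1. The date of a conjecture never increases, and it is final when the
conjecture is removed. So final dates never increase along $\rightsquigarrow$,
and they decrease at each tie. A chain thus has finitely many ties.

2. In an infinite chain every member defers, so no link is a tie with a
hypothesis. Then $A_{k+1}$ is pending just after the removal of $A_k$, and is
removed later. This cannot go on forever in a finite derivation. \qed
\end{proof}

By the first case, once the test on dates is added to the calculus,
Theorems~\ref{th:sound} and~\ref{th:dec} and their corollaries hold with the
word ``non-circular'' deleted. The test is a form of forward subsumption. It
does not restrict the use of axioms or of strictly smaller instances, and it
allows a newly reduced subgoal to be subsumed by any earlier conjecture. By the
second case, a finite derivation needs no test at all if its narrowing steps
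involve neither residuals nor ties.

\section{Conclusion}

An inference of this calculus either exposes a smaller counterexample or passes
one of the same measure to another conjecture. Splitting can pass it on only
finitely many times in a row, because a ground clause is finite. Ties can pass
it on forever. This is why the printed theorem fails, and excluding it gives
soundness and refutational completeness. The soundness of disproof and the
decision procedures of~\cite{BJ} are separate results, which we have not
examined here.

\begin{thebibliography}{99}

\bibitem{Aoto}
T.~Aoto.
\newblock Soundness of rewriting induction based on an abstract principle.
\newblock {\em Information and Media Technologies}, 3(2):225--235, 2008.

\bibitem{Bachmair}
L.~Bachmair.
\newblock Proof by consistency in equational theories.
\newblock In {\em Proc. 3rd IEEE Symposium on Logic in Computer Science},
pages 228--233, 1988.

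\bibitem{BJ}
A.~Bouhoula and F.~Jacquemard.
\newblock Automated induction for complex data structures.
\newblock arXiv:0811.4720, 2008.

\bibitem{BJijcar}
A.~Bouhoula and F.~Jacquemard.
\newblock Automated induction with constrained tree automata.
\newblock In {\em Proc. IJCAR 2008}, vol. 5195 of LNCS. Springer, 2008.

\bibitem{BR}
A.~Bouhoula and M.~Rusinowitch.
\newblock Implicit induction in conditional theories.
\newblock {\em Journal of Automated Reasoning}, 14(2):189--235, 1995.

\bibitem{BS}
J.~Brotherston and A.~Simpson.
\newblock Sequent calculi for induction and infinite descent.
\newblock {\em Journal of Logic and Computation}, 21(6):1177--1216, 2011.

\bibitem{CJ}
H.~Comon and F.~Jacquemard.
\newblock Ground reducibility is EXPTIME-complete.
\newblock {\em Information and Computation}, 187(1):123--153, 2003.

\bibitem{DM}
N.~Dershowitz and Z.~Manna.
\newblock Proving termination with multiset orderings.
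\newblock {\em Communications of the ACM}, 22(8):465--476, 1979.

\bibitem{HK}
K.~Hagens and C.~Kop.
\newblock Bounded rewriting induction for LCSTRSs.
\newblock arXiv:2601.02803, 2026.

\bibitem{Str01}
S.~Stratulat.
\newblock A general framework to build contextual cover set induction provers.
\newblock {\em Journal of Symbolic Computation}, 32(4):403--445, 2001.

\bibitem{Str12}
S.~Stratulat.
\newblock A unified view of induction reasoning for first-order logic.
\newblock In {\em Turing-100}, EPiC Series. EasyChair, 2012.

\bibitem{WTRB}
U.~Waldmann, S.~Tourret, S.~Robillard, and J.~Blanchette.
\newblock A comprehensive framework for saturation theorem proving.
\newblock In {\em Proc. IJCAR 2020}, vol. 12166 of LNCS. Springer, 2020.

\bibitem{WB}
C.-P. Wirth and K.~Becker.
\newblock Abstract notions and inference systems for proofs by mathematical
induction.
\newblock In {\em Proc. CTRS 1994}, vol. 968 of LNCS. Springer, 1995.

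\end{thebibliography}

\end{document}
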